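\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pr}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\pp}{\mathbf{P}}
\newcommand{\ttt}{\mathbf{T}}
\newcommand{\pure}{\mathrm{pure}}

\begin{document}

\title[Algebraic cycles on semiample hypersurfaces]
{Algebraic cycles on semiample hypersurfaces and the Hodge structure of generalized Calabi-Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the string cohomology of every generalized Calabi-Yau threefold of Batyrev and Borisov embeds, by algebraic correspondences, in the cohomology of a smooth projective threefold, as Grothendieck's generalized Hodge conjecture predicts. We also prove the Hodge conjecture for the quasismooth toric and weighted hypersurfaces of central charge at most two, in every even dimension. Both results follow from a vanishing theorem for the Chow groups of hypersurfaces in tori.
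\end{abstract}

\maketitle

\tableofcontents

Mavlyutov \cite{m} showed that the cohomology of a semiample nondegenerate hypersurface is assembled from toric classes and from Hodge structures $H(f_\Gamma)$, which are attached to the faces $\Gamma$ of the Newton polytope and described by Jacobian rings. These Hodge structures are often much narrower than their weight allows. Their width is bounded by a number $\hat c$, the central charge of the Landau-Ginzburg model, which can stay fixed while the dimension grows. Physics treats such a model as a space of dimension $\hat c$. The generalized Hodge conjecture \cite{g} predicts that algebraic cycles account for this drop in dimension. In this paper we construct the cycles for $\hat c\le3$, which includes the case of string compactifications.

The question is basic for mirror symmetry. A rigid Calabi-Yau threefold has no mirror threefold, and its mirror partner was found to be a Fano variety of higher dimension \cite{cdp,s}. Batyrev and Borisov \cite{bb} explained this by a duality of reflexive Gorenstein cones. A cone of index $k$ and dimension $2k+3$ defines a family of hypersurfaces of dimension $2k+1$, which we call generalized Calabi-Yau threefolds. If the cone is completely split, the Cayley trick relates them to three-dimensional complete intersections. For other cones the construction supplies no threefold. We show that there always is one: the residue part $H(f)$ is supported in codimension $k-1$, and the whole string cohomology embeds in the cohomology of a smooth projective threefold by algebraic correspondences (Theorems~\ref{t:hodge} and~\ref{t:string}).

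The result on $H(f)$ needs neither a Gorenstein nor a simple polytope, and it holds for every nondegenerate $f$. It extends to the quasismooth hypersurfaces in weighted projective spaces, hence to all Landau-Ginzburg potentials of central charge three. In central charge two it gives the usual Hodge conjecture (Corollaries~\ref{c:semi} and~\ref{c:quasi}). We do not prove the predicted statement in central charge four or more, where we obtain only a linear bound. The threefolds we construct are in general neither connected nor Calabi-Yau.

The earlier results known to us concern particular families. The Hodge conjecture for cubic fourfolds is due to Zucker \cite{z}, and for uniruled fourfolds to Conte and Murre \cite{cm}. Paranjape \cite{p} and Esnault, Levine and Viehweg \cite{elv} computed the first Chow groups of varieties of very small degree in projective space, including cubic sevenfolds. Vial \cite{v} treated fibrations in such varieties. Individual Fano varieties of Calabi-Yau type were studied in \cite{ac,fik,mr}. For toric hypersurfaces, Bruzzo and Grassi \cite{bg} proved the Hodge conjecture for very general members under a condition which excludes primitive Hodge classes, and Montoya \cite{mo} treated the hypersurfaces obtained from surfaces by the Cayley trick. The recent proof of the Hodge conjecture for abelian varieties with complex multiplication \cite{o} bears on the Fermat members of our families, but not on their deformations. We do not use it.

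Our proof sorts the variables of the potential by their charges. Variables of large charge occur linearly, those of charge near $1/2$ occur quadratically, and an averaging argument leaves at most $3\hat c$ effective variables. This extends the bound on the number of fields of a potential with an isolated singularity (see \cite{ks}). For $\hat c=3$ it brings the dimension down to at most seven. The remaining cases are settled either by rational curves on the discriminant cover of a quadric bundle or by a fibration in cubics, and a second average shows that one of the two is always available.

Section~\ref{s:rev} fixes the notation and defines the central charge. Section~\ref{s:small} collects facts about quadrics and cubics. The vanishing theorem for Chow groups is proved in Section~\ref{s:chow} and applied to the Hodge conjectures in Section~\ref{s:hodge}. Section~\ref{s:string} deals with mirror pairs.

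\section{A review of hypersurfaces in tori and their charges.}\label{s:rev}

We work over $\C$. Varieties may be reducible, and Chow groups and cohomology have rational coefficients. The following notation is kept throughout:\\
$M$ is a lattice of rank $d\ge1$, $\ttt$ is the torus with character lattice $M$, and $D=d+1$.\\
$\Delta\subset M_{\mathbb R}$ is a lattice polytope of dimension $d$.\\
$\bar M=M\oplus\mathbb Z$, $\bar N$ is the dual lattice, and $\deg\in\bar N$ is the last coordinate.\\
$C\subset\bar M_{\mathbb R}$ is the cone over $\Delta\times\{1\}$, and $C^\vee\subset\bar N_{\mathbb R}$ is the dual cone.\\
$f=\sum_{m\in\Delta\cap M}a_m\chi^m$ is a nonzero Laurent polynomial, with zero set $Z\subset\ttt$.\\
$f_\Gamma$ is the part of $f$ supported on a face $\Gamma$, and $Z_\Gamma$ is its zero set in the corresponding torus of dimension $\dim\Gamma$.\\
$\CH_i$ is the Chow group of cycles of dimension $i$; it is zero for $i<0$.

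The polynomial $f$ is {\it nondegenerate} if $f_\Gamma$ and $\mathrm df_\Gamma$ have no common zero in $\ttt$ for every nonempty face $\Gamma$, including $\Delta$. A polynomial with generic coefficients on a given support is nondegenerate with respect to its Newton polytope.

Suppose that $f$ is nondegenerate and $d\ge2$. Take a smooth projective toric variety whose fan refines the normal fan of $\Delta$. The closure $X$ of $Z$ in it is a smooth semiample hypersurface. Put
$$H(f)=\ker\bigl(H^{d-1}(X)\to H^{d-1}(X\setminus Z)\bigr)=\mathrm{im}\bigl(H^{d-1}_c(Z)\to H^{d-1}(X)\bigr).$$
Since $X\setminus Z$ supports an ample divisor, this Hodge structure is primitive, so the intersection form is nondegenerate on it. Its orthogonal complement is the kernel of the restriction to $Z$. Hence $H(f)\cong W_{d-1}H^{d-1}(Z)$. By \cite{b1},
\begin{equation}\label{e:jac}
H(f)^{d-j,\,j-1}\cong R_1(f)_j,
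\end{equation}
where $R_1(f)_j$ is spanned by the classes in the Jacobian ring of the interior lattice points of $j\Delta$. This is the residue summand of the zero cone in the decomposition of \cite[Section~2]{m}. For $j<d-1$, the restriction $H^j(\ttt)\to H^j(Z)$ is an isomorphism \cite{dk}.

\begin{defn}
A {\it system of charges} for $\Delta$ consists of linearly independent vectors $u_1,\dots,u_D\in C^\vee\cap\bar N$ and rational numbers $q_i\ge0$ such that $\deg=\sum q_iu_i$. Its {\it central charge} is
$$\hat c=\sum_{i=1}^D(1-2q_i).$$
The smallest central charge of a system of charges is denoted by $\hat c(\Delta)$.
\end{defn}

\begin{lem}\label{l:charge}
The minimum $\hat c(\Delta)$ exists, and it has the following properties.

{\rm(i)} If $\deg=\sum a_jv_j$ with real $a_j\ge0$ and nonzero $v_j\in C^\vee\cap\bar N$, then $\hat c(\Delta)\le D-2\sum a_j$.

{\rm(ii)} If $j\Delta$ has an interior lattice point, then $\hat c(\Delta)\ge D-2j$.
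\end{lem}

\begin{proof}
An interior lattice point of $C$ pairs to at least $1$ with every nonzero element of $C^\vee\cap\bar N$. This gives (ii). In (i), writing the $v_j$ as sums of elements of a finite generating set of $C^\vee\cap\bar N$ does not decrease $\sum a_j$. The expressions of $\deg$ as a nonnegative combination of these generators form a compact rational polytope. The sum of the coefficients attains its maximum at a vertex, where the generators with nonzero coefficients are linearly independent. Complete them to $D$ independent vectors of $C^\vee\cap\bar N$, and give the new vectors charge zero.
\end{proof}

By linear programming duality, $(D-\hat c(\Delta))/2$ is the minimal multiplier of \cite{b2}, a variant of the $\Q$-codegree of \cite{dhnp}. By (\ref{e:jac}) and part (ii), the Hodge types $(p,q)$ of $H(f)$ satisfy $|p-q|\le\hat c(\Delta)$.

\section{The Chow groups of affine quadrics and cubics.}\label{s:small}

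We will use without comment that the following maps on Chow groups are surjective: restriction to an open subset, push-forward by a proper surjection, and pull-back to an affine bundle. Also, $\CH_{i+1}(V\times\C^*)\cong\CH_i(V)$. The first lemma is the spreading argument of Bloch and Srinivas \cite{bs}; compare \cite{p,v}.

\begin{lem}\label{l:fib}
Let $V\to B$ be a morphism such that $\CH_j(V_b)=0$ for all $b\in B(\C)$ and all $j<e$. Then every class in $\CH_i(V)$ is represented by a cycle whose image in $B$ has dimension at most $i-e$. In particular, $\CH_i(V)=0$ for $i<e$, and $\CH_e(V)$ is spanned by cycles in the fibers.
\end{lem}

\begin{proof}
Take an irreducible subvariety of dimension $i$ whose image has closure $B'$ with $\dim B'>i-e$. The geometric generic fiber of $V$ over $B'$ is isomorphic, as an abstract scheme, to a very general closed fiber over $B'$. So its Chow group of dimension $i-\dim B'$ vanishes. As the coefficients are rational, the same holds for the generic fiber. Our subvariety is therefore equivalent to a cycle lying over a proper closed subset of $B'$, and we conclude by induction on $\dim B'$.
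\end{proof}

\begin{lem}\label{l:lin}
Let $U$ be open in an affine space, and let $F_0,G_1,\dots,G_c$ be regular functions on $U$ with common zero set $V_0$. Let $V\subset U\times\A^c$ be the zero set of $F_0+\sum p_jG_j$. Then the map $\CH_{i-c}(V_0)\to\CH_i(V)$, $\xi\mapsto\xi\times\A^c$, is surjective for $i<\dim U+c-1$.
\end{lem}

\begin{proof}
The complement of $V_0\times\A^c$ in $V$ is empty or an affine bundle of rank $c-1$ over an open subset of $U$.
\end{proof}

\begin{lem}\label{l:quad}
Let $V\subset\A^n$ be the zero set of a polynomial $F$ of degree at most two. Let $Q$ be the quadratic form in $n+1$ variables which homogenizes $F$, let $\bar V\subset\PP^n$ be its zero set, and put $m=\lfloor n/2\rfloor$. Then $\CH_i(V)=0$ for $i<m$, and $\CH_m(V)$ is spanned by the following classes:

{\rm(a)} the divisor of $F$, when $n\in\{1,2\}$ and $F\ne0$;

{\rm(b)} the restrictions of the $m$-planes of $\bar V$, when $Q$ has rank $2(n-m)$.
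\end{lem}

\begin{proof}
The cases $n=0$ and $F=0$ are clear. Otherwise $\bar V$ is a hyperplane or a cone over a smooth quadric. For $0\le i<n$ the space $\CH_i(\bar V)$ is one-dimensional unless $Q$ has rank $2(n-i)$, and then it is spanned by the two families of $i$-planes. This exception forces $i\ge m$. If $\CH_i(\bar V)$ is one-dimensional and $i\le n-2$, it is spanned by a subvariety at infinity. Finally, $i\le m$ and $i=n-1$ are compatible only when $i=m$ and $n\in\{1,2\}$.
\end{proof}

The case $n=\ell$ of the next lemma goes back to \cite{p,elv}. We include a proof because we need it for arbitrary singularities.

\begin{lem}\label{l:cub}
Let $7\le\ell\le n$ with $n-\ell$ even. Let $V\subset\A^n$ be the zero set of a polynomial $F$ of degree at most three whose cubic part depends on at most $\ell$ linear forms. Then $\CH_i(V)=0$ for $i\le1+(n-\ell)/2$.
\end{lem}

\begin{proof}
We may assume $F\ne0$. First let $n=\ell$. A cubic form in at least seven variables vanishes on a three-dimensional linear subspace \cite{dm}. The fibers of the projection of $V$ along this subspace are defined by polynomials of degree at most two on $\A^3$. By Lemmas~\ref{l:fib} and~\ref{l:quad}, $\CH_0(V)=0$ and $\CH_1(V)$ is spanned by lines.

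Homogenize $F$ to a cubic form, with zero set $\bar V\subset\PP^n$. There is a line at infinity on $\bar V$, so it is enough to show that any two lines on $\bar V$ are rationally equivalent. The two lines are projectively equivalent to a pair of lines on the Fermat cubic. Hence $\bar V$ belongs to a pencil of cubics which contain both lines and whose general member is smooth. The lines on a smooth cubic in $\PP^n$, $n\ge6$, form a connected Fano manifold \cite{ak}, which is rationally connected \cite{kmm}. So the two lines are equivalent on the geometric generic member, and by specialization \cite[Section~20.3]{f} they are equivalent on $\bar V$.

Now let $n\ge\ell+2$. The cubic part is constant along a two-dimensional subspace, and this subspace contains an isotropic vector of the quadratic part. In suitable coordinates $F=F_0+pG$, where $F_0$ and $G$ are functions on $\A^{n-1}$ and $\deg G\le1$. The set $\{G=0\}$ is empty, a hyperplane, or all of $\A^{n-1}$, which we slice into parallel hyperplanes. On each of these hyperplanes $F_0$ satisfies the hypothesis with $n-2$ variables. Induction on $n$, with Lemmas~\ref{l:fib} and~\ref{l:lin}, completes the proof.
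\end{proof}

\section{The Chow groups of hypersurfaces of small central charge.}\label{s:chow}

Fix a system of charges for $\Delta$, of central charge $\hat c$. It turns $f$ into the polynomial
$$W(x_1,\dots,x_D)=\sum_m a_m\prod_{i=1}^Dx_i^{\langle(m,1),u_i\rangle},$$
which is quasihomogeneous of weight $1$ when $x_i$ has weight $q_i$. Each $u_i$ is positive at some vertex of $\Delta\times\{1\}$, so $q_i\le1$. We number the variables so that $q_1$ is the smallest positive charge.

Let $\TT=(\C^*)^D$, and define $\phi:\TT\to\ttt$ by $\phi^*\chi^m=\prod x_i^{\langle(m,0),u_i\rangle}$. Then $\phi^{-1}(Z)$ is the zero set of $W$ in $\TT$. The identity component of $\ker\phi$ is the one-parameter subgroup with weights proportional to the $q_i$. Therefore
\begin{equation}\label{e:isog}
(\phi,x_1):\TT\to\ttt\times\C^*
\end{equation}
is an isogeny, and every Laurent monomial of weight zero has a positive power of the form $\phi^*\chi^m$.

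\begin{defn}
Let $0\le\theta<1/2$. At the level $\theta$, a variable of charge $q$ is called {\it basic} if $q\le\theta$, {\it middle} if $\theta<q<1-\theta$, and {\it linear} if $q\ge1-\theta$. Let $h(\theta)$ be the number of basic variables minus the number of linear ones. The system of charges is {\it balanced} if $h(\theta)\ge0$ for all $\theta$.
\end{defn}

Once the level is chosen, we write $b$ for the collection of basic variables, $y_1,\dots,y_n$ for the middle ones and $p_1,\dots,p_c$ for the linear ones. Then
\begin{equation}\label{e:split}
D=h(\theta)+2c+n,\qquad W=W_0(b,y)+\sum_{j=1}^cp_jG_j(b),
\end{equation}
because the cofactor of a linear variable in a monomial of $W$ has weight at most $\theta$. Let $B$ be the common zero set of the $G_j$ in the torus of the basic variables. Adding up the contributions of the separate variables, we get
\begin{equation}\label{e:int}
\hat c=2\int_0^{1/2}h(\theta)\,\mathrm d\theta.
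\end{equation}

The next statement is the only one in this section whose proof uses nondegeneracy.

\begin{pr}\label{p:unbal}
If $f$ is nondegenerate and the system of charges is not balanced, then $\CH_i(Z)=0$ for $i<d-1$.
\end{pr}

\begin{proof}
Choose a level with $h(\theta)<0$, and suppose that $b\in B$. There are more functions $G_j$ than basic variables, so there is a relation $\sum_{j\in J}\lambda_j\mathrm dG_j(b)=0$ with $J\neq\emptyset$ and all $\lambda_j\ne0$. The sum of the vectors $u_i$ belonging to the variables $p_j$, $j\in J$, takes only the values $0$ and $1$ at the lattice points of $\Delta\times\{1\}$, and it attains $1$. Hence $\sum_{j\in J}p_jG_j$ equals $\phi^*f_\Gamma$ times a monomial, for a nonempty face $\Gamma$. This polynomial and its differential vanish at the points of $\TT$ with basic coordinates $b$ and $p_j=\lambda_j$ for $j\in J$. This contradicts nondegeneracy.

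Thus $B$ is empty. By Lemma~\ref{l:lin}, $\CH_i(\phi^{-1}(Z))=0$ for $i<D-1$. Now use (\ref{e:isog}).
\end{proof}

Until Theorem~\ref{t:main} we assume that the system is balanced, and that $\nu\ge0$ and $k$ are integers with
$$D=\nu+2k,\qquad \hat c\le\nu,\qquad e:=k+1-\max(\nu,3)\ge0.$$
Note that $e\le k-2<d-1$. Our aim is to show that $\CH_i(Z)=0$ for $i\le e$.

Let $h_0$ be the minimum of $h$ on $[1/3,1/2)$. The step function $h$ is continuous from the right, so we can choose a level $\theta\in(1/3,1/2)$ with $h(\theta)=h_0$. By (\ref{e:int}), $h_0\le3\nu$. Put
\begin{equation}\label{e:r}
m=\lfloor n/2\rfloor,\qquad r=c+m=\lfloor(D-h_0)/2\rfloor\ge k-\nu.
\end{equation}
Since $\theta>1/3$, the polynomial $W_0$ has degree at most two in $y$. For $b\in B$, let $V_b\subset\A^n$ be the zero set of $W_0(b,\cdot)$.

If $q_1\le\theta$, then $\phi$ is finite on the coset $\TT_b\subset\TT$ with basic coordinates $b$. For $\xi\in\CH_m(V_b)$ we can then define
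$$z(b,\xi)=\phi_*\bigl((\xi\times\A^c)|_{\TT_b}\bigr)\in\CH_r(Z).$$

\begin{pr}\label{p:quad}
{\rm(i)} If $q_1>\theta$ or $r>e$, then $\CH_i(Z)=0$ for $i\le e$.

{\rm(ii)} If $q_1\le\theta$ and $r=e$, then $\CH_i(Z)=0$ for $i<e$, and $\CH_e(Z)$ is spanned by the classes $z(b,\xi)$.
\end{pr}

\begin{proof}
Suppose that $q_1>\theta$. Then $h$ is nonincreasing on $[0,\theta]$, so $h\ge h_0$ everywhere. By (\ref{e:int}), $h_0\le\nu$, whence $r\ge k$. Apply Lemma~\ref{l:lin} to (\ref{e:split}), and Lemmas~\ref{l:fib} and~\ref{l:quad} to the family of the $V_b$ over $B$. We obtain $\CH_i(\phi^{-1}(Z))=0$ for $i\le k-1$. By (\ref{e:isog}), $\CH_i(Z)=0$ for $i\le k-2$.

If $q_1\le\theta$, apply the same three lemmas after setting the basic variable $x_1$ equal to $1$. The slice $\phi^{-1}(Z)\cap\{x_1=1\}$ is finite and surjective over $Z$, and the remaining assertions follow.
\end{proof}

To kill the classes $z(b,\xi)$, we will move $b$ to infinity along a rational curve. The curve comes from a count of parameters as in the theorem of Tsen and Lang \cite{l}.

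\begin{lem}\label{l:tsen}
Give the coordinates $z_1,\dots,z_N$ rational weights $w_i\ge0$, and let $S\subset\A^N$ be the zero set of quasihomogeneous polynomials of weights $d_j\ge0$. Let $o\in S$ be a point whose first $s$ coordinates are nonzero, $s\ge1$. Assume that the projection to these coordinates is injective on an analytic neighborhood of $o$ in $S$, and that
$$\sum w_i-\sum d_j>w_1>0.$$
Then there are a morphism $\gamma:\A^1\to S$ with $\gamma(0)=o$ and a Laurent monomial of weight zero in $z_1,\dots,z_s$ which is not constant along $\gamma$.
\end{lem}

\begin{proof}
Let $L$ be a common denominator of the $w_i$ and $d_j$. Consider the polynomial maps $\gamma:\A^1\to S$ with $\gamma(0)=o$ and $\deg\gamma_i\le Lw_i$. They are the solutions of $L\sum d_j$ equations in $L\sum w_i$ unknowns, and the constant map is a solution. So they form a variety of dimension greater than $Lw_1$.

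If $z_i^{Lw_1}/z_1^{Lw_i}$ is constant along $\gamma$ for all $i\le s$, then $\gamma_1$ determines the germs of $\gamma_2,\dots,\gamma_s$ at $0$, and hence determines $\gamma$. But $\gamma_1$ depends on only $Lw_1$ parameters.
\end{proof}

We call $\sum w_i-\sum d_j$ the {\it excess} of the system of equations.

\begin{pr}\label{p:tsen}
If $q_1\le\theta$ and $r=e$, then $\CH_e(Z)=0$.
\end{pr}

\begin{proof}
We begin with the numerical estimates. The number $D-2r$ equals $h_0$ for even $n$ and $h_0+1$ for odd $n$. Since $r=e$,
\begin{equation}\label{e:big}
D-2r=\max(\nu+4,\,3\nu-2).
\end{equation}
Let $\kappa_a$ be the charge of $y_a$, and put
$$\rho=\sum_{a=1}^n(1-2\kappa_a)=2\int_\theta^{1/2}(h(s)-h_0)\,\mathrm ds.$$
By (\ref{e:int}) and the choice of $\theta$,
\begin{equation}\label{e:rho}
0\le\rho\le\nu-h_0/3.
\end{equation}
The equations $G_j(b)=0$ in the basic variables have the excess
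\begin{equation}\label{e:alpha}
\alpha=\sum_{i=1}^Dq_i-c-\sum_{a=1}^n\kappa_a\ \ge\ k-c-\frac{n-\rho}2=\frac{h_0-\nu+\rho}2.
\end{equation}
Let $Q(b)=(Q_{aa'})_{0\le a,a'\le n}$ be the symmetric matrix of the homogenization of $W_0$ in $y$. With $\kappa_0=0$, the entry $Q_{aa'}$ has weight $1-\kappa_a-\kappa_{a'}$.

Fix $b_0\in B$ and one of the generators $\xi\in\CH_m(V_{b_0})$ listed in Lemma~\ref{l:quad}. We will apply Lemma~\ref{l:tsen}, with the basic variables as the first $s$ coordinates, to the equations $G_j=0$ and some auxiliary ones. In each case we must check that the excess is greater than $q_1$. Recall that $q_1<1/2$.

{\it Case 1: $\xi$ is of type {\rm(a)}.} We add nothing. The excess is $\alpha\ge3/2$.

{\it Case 2: $\xi$ is of type {\rm(b)} and $n$ is odd.} Then $\det Q(b_0)\ne0$. Add a variable $w$ of weight $(1+\rho)/2$ and the equation $w^2=\det Q(b)$. Near a point over $b_0$, this determines $w$ in terms of $b$. The excess is
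$$\alpha-(1+\rho)/2\ge(h_0-\nu-1)/2\ge1.$$

{\it Case 3: $\xi$ is of type {\rm(b)} and $n$ is even.} Then the kernel of $Q(b_0)$ is a line. Among the indices at which its generator is nonzero, choose $a_0$ for which $\sigma=\kappa_{a_0}$ is smallest. Introduce a vector $v$ with $v_{a_0}=1$, with $v_a=0$ if $\kappa_a<\sigma$, and with the other entries $v_a$ new variables of weights $\kappa_a-\sigma$. Add the equations $(Q(b)v)_a=0$. They have weights $1-\kappa_a-\sigma$. Those of negative weight hold identically, and we omit them.

Let $\delta(b)$ be the minor of $Q(b)$ obtained by deleting the row and the column $a_0$. It has weight $\rho+2\sigma$. It is nonzero at $b_0$, because the adjugate of $Q(b_0)$ is a nonzero multiple of the tensor square of a kernel vector. Add a variable $w$ of weight $\rho/2+\sigma$ and the equation $w^2=\delta(b)$. The system has a solution over $b_0$, and near it $v$ and $w$ are determined by $b$.

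With $t_+=\max(t,0)$, the variables $v_a$ and the equations $Qv=0$ contribute to the excess
\begin{align*}
\sum_{a=0}^n\bigl((\kappa_a-\sigma)_+-(1-\kappa_a-\sigma)_+\bigr)
&=-1-\rho+\sum_{a=0}^n\bigl((\sigma-\kappa_a)_+-(\sigma-1+\kappa_a)_+\bigr)\\
&=-1-\rho+\sigma+\int_0^\sigma\eta(s)\,\mathrm ds,
\end{align*}
where $\eta(s)=\#\{a\ge1:\kappa_a\le s\}-\#\{a\ge1:\kappa_a\ge1-s\}$. The function $\eta$ vanishes on $[0,\theta]$, equals $h-h_0\ge0$ on $[\theta,1/2)$, and satisfies $\eta(1-s)=\eta(s)$ for all but finitely many $s$. So the integral is nonnegative. By (\ref{e:big}) and (\ref{e:alpha}), the total excess is at least
$$\alpha-1-\tfrac32\rho\ \ge\ \frac{h_0-\nu}2-1-\rho\ \ge\ 1-\rho.$$

By (\ref{e:big}) and (\ref{e:rho}), $\rho\le2/3$. This is enough if $q_1<1/3$. Suppose that $q_1\ge1/3$. The entries $Q_{aa'}$ with $a,a'\ge1$ have weights less than $1/3$, so they vanish unless $\kappa_a+\kappa_{a'}=1$. At $b_0$ they form a symmetric matrix of rank at least $n-2$, which has a nonzero principal minor of size at least $n-2$. The sum of $1-2\kappa_a$ over the indices of this minor is zero. Hence $\rho\le2(1-2\theta)$, and $\rho+q_1\le2-3\theta<1$. The excess is again greater than $q_1$.

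In all three cases we get a polynomial curve $b(t)$ with $b(0)=b_0$. We also get a character $\chi$ of $\ttt$ such that $\phi^*\chi$ is a monomial in the basic variables and $\psi(t)=(\phi^*\chi)(b(t))$ is not constant. Let $U\subset\A^1$ be a sufficiently small Zariski neighborhood of $0$, so that $b(U)\subset B$.

We claim that the family of the $V_{b(t)}$ over $U$ carries a cycle $\Xi$ of dimension $m+1$, with all components dominating $U$, whose fiber at $0$ is equivalent to a positive multiple of $\xi$. In Case~1 take the divisor of $W_0(b(t),y)$. For $n=0$ take $\Xi=U$. Otherwise $Q(b(t))$ has constant rank $2(n-m)$ on $U$, and the discriminant of its nondegenerate part is the square $w(t)^2$. The variety of $m$-planes in the projective fibers is therefore a disjoint union of two smooth projective families over $U$ with connected fibers. The planes parametrized by a multisection of the family containing $\xi$ sweep out the required cycle.

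Restrict $\Xi\times\A^c$ to the locus where all $y_a$ and $p_j$ are nonzero. Push it forward to $U\times Z$ by the finite map $(t,y,p)\mapsto(t,\phi(b(t),y,p))$, and take the closure in $\PP^1\times Z$. The fiber of the resulting cycle at $0$ is equivalent to a positive multiple of $z(b_0,\xi)$. The cycle lies in the closed set $\{\chi=\psi(t)\}$, so its fiber at a pole of $\psi$ is empty. Hence $z(b_0,\xi)=0$, and Proposition~\ref{p:quad}(ii) finishes the proof.
\end{proof}

In the remaining case $h_0$ is almost as large as (\ref{e:int}) permits. This leaves little room for small charges and forces a fibration in cubics.

\begin{pr}\label{p:cub}
If $\nu\ge3$ and $h_0\ge3\nu-1$, then $\CH_i(Z)=0$ for $i\le e$.
\end{pr}

\begin{proof}
By (\ref{e:int}),
$$\int_{1/4}^{1/3}\bigl(h(s)+2h(1-2s)\bigr)\,\mathrm ds=\int_{1/4}^{1/2}h(s)\,\mathrm ds\le\frac\nu2.$$
So there is an $s\in(1/4,1/3)$ with $h(s)+2h(1-2s)\le6\nu$. In this proof we use the level $\theta=1-2s\in(1/3,1/2)$, and $c$, $n$, $W_0$, $G_j$ refer to this level. We have
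$$3\nu-1\le h(\theta)\le3\nu,\qquad h(s)\le2.$$
Since $h(\theta)>h(s)$, the variable $x_1$ is basic. If $q_1>s$, then $h$ is nonincreasing on $[0,s]$, and
$$s\,h(s)\le\int_0^{1/3}h\le\frac\nu2-\frac{3\nu-1}6=\frac16,$$
so that $h(s)=0$.

Let $V_0$ be defined by $x_1=1$, $G_1=\dots=G_c=0$ and $W_0=0$ in the affine space of the basic and middle variables. By (\ref{e:isog}) and Lemma~\ref{l:lin}, it suffices to show that $\CH_i(V_0)=0$ for $i\le e-c$. By Lemma~\ref{l:fib}, we may fix the values of all variables of charge at most $s$.

The $G_j$ of weight at most $s$ then become constants. The other $G_j$ have degree at most one in the remaining basic variables, because $2s>\theta$. The number of these variables minus the number of these $G_j$ is $h(\theta)-h(s)$. The condition $x_1=1$ is one more equation on them only if $q_1>s$. In either case, the equations cut out an affine subspace which is empty or has dimension at least $h(\theta)-2$. Slicing it and using Lemma~\ref{l:fib} again, we may replace it by an affine space $A$ of dimension exactly $h(\theta)-2$.

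On $A\times\A^n$ the polynomial $W_0$ has degree at most three, because $4s>1$. Its cubic part does not involve the middle variables, because $\theta+2s=1$. So the cubic part depends on at most $\ell=3\nu-2\ge7$ linear forms. The dimension of $A\times\A^n$ is $D-2c-2$. It is at least $\ell-1$ and has the parity of $\ell$, so it is at least $\ell$. Lemma~\ref{l:cub} gives the vanishing for
$$i\le1+(D-2c-2-\ell)/2=k+1-\nu-c=e-c.\qedhere$$
\end{proof}

We now combine the cases.

\begin{thm}\label{t:main}
Let $d+1=\nu+2k$ with integers $\nu\ge0$ and $k$. Assume one of the following:

{\rm(a)} $f$ is nondegenerate and $\hat c(\Delta)\le\nu$;

{\rm(b)} $f$ is arbitrary, and $\Delta$ has a balanced system of charges with $\hat c\le\nu$.

\noindent If $\nu\le3$, then
$$\CH_i(Z)=0\quad\text{for }\ i\le k-2.$$
If $\nu\ge3$, then $\CH_i(Z)=0$ for $i\le k+1-\nu$.
\end{thm}

\begin{proof}
We may assume that $e\ge0$ and, by Proposition~\ref{p:unbal}, that (b) holds. If $r\ge e$, apply Propositions~\ref{p:quad} and~\ref{p:tsen}. If $r<e$, then (\ref{e:r}) gives $k-\nu\le r\le k-\max(\nu,3)$. Hence $\nu\ge3$ and $r=k-\nu$, so $h_0\ge3\nu-1$. Now Proposition~\ref{p:cub} applies.
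\end{proof}

\begin{rem}
Each step is needed already for classical examples. Quadric bundles fall under Proposition~\ref{p:quad}. The cubic fourfold and the quartic double fivefold are the simplest instances of Cases~3 and~2 of Proposition~\ref{p:tsen}, and the cubic sevenfold is the simplest instance of Proposition~\ref{p:cub}.
\end{rem}

\section{The Hodge conjectures for semiample and quasismooth hypersurfaces.}\label{s:hodge}

In this section
$$d\ge2,\qquad d+1=\nu+2k,\qquad 0\le\nu\le3,\qquad k\ge1.$$
We pass from Chow groups to cohomology by decomposing the diagonal, as in \cite{bs,p}. The boundary of $Z$ does not interfere, because the classes of $H(f)$ vanish on it.

\begin{thm}\label{t:hodge}
Let $f$ be nondegenerate with $\hat c(\Delta)\le\nu$, and let $X$ be the smooth semiample hypersurface of Section~\ref{s:rev}.

{\rm(i)} $H(f)$ is supported on a closed subset of $X$ of codimension $k-1$.

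{\rm(ii)} There are a smooth projective variety $Y$ of pure dimension $\nu$ and an algebraic cycle on $X\times Y$ which induces an embedding of Hodge structures
$$H(f)(k-1)\hookrightarrow H^\nu(Y).$$

{\rm(iii)} Every Hodge class in $H(f)$ is algebraic.
\end{thm}

\begin{proof}
Apply Lemma~\ref{l:fib} to the projection $Z\times X\to X$, using Theorem~\ref{t:main}. It shows that the diagonal of $X$ is equivalent to a sum of a cycle on $(X\setminus Z)\times X$ and a cycle on $X\times V'$, where $V'\subset X$ is closed of dimension at most $d-k$. Enlarge $V'$ to have pure dimension $d-k$, take a resolution $\iota:V\to V'$, and lift the second cycle to a cycle $\zeta$ on $X\times V$. The first cycle acts by zero on $H(f)$. So the composition
$$H(f)\xrightarrow{\ \zeta_*\ }H^\nu(V)(1-k)\xrightarrow{\ \iota_*\ }H^{d-1}(X)$$
is the inclusion. This proves (i).

We have $\dim V=\nu+k-1$. Let $Y\subset V$ be a smooth intersection of $k-1$ hyperplane sections. The restriction $H^\nu(V)\to H^\nu(Y)$ is injective, which gives (ii).

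Nonzero Hodge classes can occur only for $\nu=0,2$. Their images under $\zeta_*$ are then algebraic by the Lefschetz theorem on $(1,1)$-classes, and (iii) follows.
\end{proof}

\begin{rem}
If $R_1(f)_k\ne0$, then $H(f)$ has Hodge coniveau exactly $k-1$. In this case (i) is the assertion of the generalized Hodge conjecture for $H(f)$, and neither the codimension in (i) nor the range $i\le k-2$ in Theorem~\ref{t:main} can be increased. For $\nu\le2$, parts (i) and (iii) give the generalized Hodge conjecture for all Hodge substructures of $H(f)$. For $\nu=3$ we make no further claim about substructures of level one.

For $\nu>3$ and $k\ge\nu-2$, the same proof embeds a Tate twist of $H(f)$ in the cohomology of a variety of dimension $3\nu-6$. This bound does not depend on $d$.
\end{rem}

To treat the whole cohomology of a hypersurface, we use the lowest weight part $H_j^\pure(V)=W_{-j}H_j^{\rm BM}(V)$ of Borel-Moore homology; see \cite[Section~7]{j}. It is all of $H_j(V)$ for a projective orbifold, and proper surjections are surjective on it. For a closed subset $A\subset V$, the sequence
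$$H_j^\pure(A)\to H_j^\pure(V)\to H_j^\pure(V\setminus A)\to0$$
is exact. We say that $H_j^\pure(V)$ is {\it supported in dimension} $s$ if it comes from a closed subset of dimension at most $s$. We need three observations.

First, if this property holds for every stratum of a stratification of $V$, it holds for $V$. To see this, take the closures of the supports and use the exact sequence.

Second, let $f_\Gamma$ be nondegenerate. By Poincar\'e duality and Section~\ref{s:rev}, the space $H_*^\pure(Z_\Gamma\times(\C^*)^a)$ consists of the fundamental classes of the components and, if $\dim\Gamma\ge2$, a Tate twist of $H(f_\Gamma)$ in degree $\dim Z_\Gamma+2a$. A torus has only its fundamental class.

Third, if $V$ is a projective orbifold and $H_{2p}(V)$ is supported in dimension $p+1$, then its Hodge classes are algebraic. Indeed, by semisimplicity they lift to Hodge classes on a resolution of the support, where they have codimension at most one.

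\begin{cor}\label{c:semi}
Let $X$ be a semiample nondegenerate hypersurface with Newton polytope $\Delta$ in a projective simplicial toric variety. Suppose that $\hat c(\Gamma)\le2$ for every face $\Gamma\subseteq\Delta$ of odd dimension at least five with $H(f_\Gamma)\ne0$. Then $X$ satisfies the Hodge conjecture.
\end{cor}

\begin{proof}
The torus orbits cut $X$ into strata $Z_\Gamma\times(\C^*)^a$. The space $H(f_\Gamma)$ contributes to degree $2p$ only if $\dim\Gamma=2(p-a)+1$. If $\dim\Gamma=3$, the stratum has dimension $p+1$. If $\dim\Gamma\ge5$, the contribution is supported in dimension $p+1$ by Theorem~\ref{t:hodge}(i) with $\nu=2$.
\end{proof}

For ample hypersurfaces, both the conditions on the proper faces and the nondegeneracy can be dropped.

\begin{cor}\label{c:quasi}
Let $X$ be a quasismooth hypersurface of one of the following kinds:

{\rm(a)} an ample Cartier divisor in a projective simplicial toric variety of dimension $d$, whose polytope has $\hat c(\Delta)\le\nu$;

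{\rm(b)} a hypersurface of degree $w$ in $\pp(w_1,\dots,w_{d+1})$, where $2w_i\le w$ for all $i$ and $\sum w_i\ge kw$.

\noindent Then $H^{d-1}(X)$ is supported in codimension $k-1$, and $X$ satisfies the Hodge conjecture.
\end{cor}

\begin{proof}
Outside the middle degree, the cohomology comes from the ambient variety by the Lefschetz theorems \cite{bc}. So it suffices to show that $H_{d-1}(X)$ is supported in dimension $d-k$.

Suppose first that $X$ is general in its linear system, and stratify it by the torus orbits. Fundamental classes in this degree have dimension $(d-1)/2\le d-k$. In case (a) the strata are the $Z_\Gamma$, so the only other contribution is $H(f)$, and Theorem~\ref{t:hodge} applies.

In case (b), consider an orbit on which exactly $j$ coordinates vanish. If it is not contained in $X$, it meets $X$ in $Z_\Gamma\times(\C^*)^a$, where $\Gamma$ is the Newton polytope of the restricted equation and $\dim\Gamma+a=d-j$. The space $H(f_\Gamma)$ contributes to degree $d-1$ only if $a=j$. Then $\dim\Gamma+1=\nu+2(k-j)$, and at least $d+1-2j$ variables occur in the restricted equation. Their charges $w_i/w$ add up to at least $k-j$. So $\hat c(\Gamma)\le\nu$ by Lemma~\ref{l:charge}(i). For $j<k$, Theorem~\ref{t:hodge} gives a support of dimension $\dim\Gamma-(k-j)+a=d-k$. For $j\ge k$, the stratum itself has dimension less than $d-k$.

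Now let $X=X_0$ be any quasismooth member, and take a general pencil through it. The relative Hilbert scheme has countably many components, and on each of them the condition that the subscheme supports $H_{d-1}$ of the fiber is constructible. So after a finite base change there is a closed family $V_t\subset X_t$, with $\dim V_t\le d-k$ for all $t$, which supports $H_{d-1}(X_t)$ for general $t$. For $t$ near $0$, the specialization maps $H_{d-1}(V_t)\to H_{d-1}(V_0)$ and $H_{d-1}(X_t)\to H_{d-1}(X_0)$ commute with the inclusions. The second map is an isomorphism, since the quasismooth members form a smooth proper family of orbifolds. Hence $V_0$ supports $H_{d-1}(X_0)$.
\end{proof}

Case (b) includes every quasihomogeneous isolated singularity of central charge $2$ or $3$, once a square of a new variable is added, if necessary, to adjust the parity.

\section{The string cohomology of generalized Calabi-Yau threefolds.}\label{s:string}

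We recall the construction of \cite{bb}. The cone $C$ is {\it reflexive Gorenstein} if there is an element $\deg^\vee\in\bar M$ which equals $1$ on the primitive generators of all rays of $C^\vee$. Then $C^\vee$ is the cone over a lattice polytope $\Delta^\vee$. The number $k=\langle\deg^\vee,\deg\rangle$ is the {\it index}, and $\nu=D-2k$ is the {\it Calabi-Yau dimension}. By Lemma~\ref{l:charge}, $\hat c(\Delta)=\hat c(\Delta^\vee)=\nu$. Nondegenerate polynomials $f$ and $g$ with Newton polytopes $\Delta$ and $\Delta^\vee$ define a mirror pair of generalized Calabi-Yau varieties.

Each face $\Gamma$ of $\Delta$, including the empty one, has a dual face $\Gamma^*$ of $\Delta^\vee$. Put $D_\Gamma=\dim\Gamma+1$, so that $D_\Gamma+D_{\Gamma^*}=D$. We extend our definitions to small faces as follows. For an edge, $H(f_\Gamma)$ is the reduced cohomology of the finite set $Z_\Gamma$. For a vertex it is zero. For the empty face it is $\Q(1)$, and $\hat c(\emptyset)=0$. In all cases $R_1(f_\Gamma)_j$ is the component of $H(f_\Gamma)$ of type $(D_\Gamma-1-j,\,j-1)$.

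The string cohomology of Borisov and Mavlyutov \cite{bm} is the space
$$\bigoplus_\Gamma R_1(f_\Gamma)\otimes R_1(g_{\Gamma^*}).$$
For arbitrary index, its bigrading is the one underlying the stringy $E$-function of \cite{bn}. On the side of $f$, it is the complexification of the graded Hodge structure
\begin{equation}\label{e:string}
H^l_{\rm st}=\bigoplus_{D_\Gamma+2j-2k=l}H(f_\Gamma)(k-1-j)^{\oplus\dim R_1(g_{\Gamma^*})_j}.
\end{equation}
The faces $\Gamma$ are usually not Gorenstein, so here we need Theorem~\ref{t:hodge} for arbitrary polytopes. The next lemma controls their central charges. It is an analogue of an inequality of Nill and Schepers \cite{ns} for codegrees.

\begin{lem}\label{l:dual}
For every pair of dual faces, $\hat c(\Gamma)+\hat c(\Gamma^*)\le\nu$.
\end{lem}

\begin{proof}
We may assume that both faces are nonempty. Write $\deg^\vee=\sum\alpha_iv_i$ and $\deg=\sum\beta_ju_j$ with nonnegative coefficients, where the $v_i$ and $u_j$ are the primitive generators of $C$ and $C^\vee$. The matrix $\bigl(\alpha_i\beta_j\langle v_i,u_j\rangle\bigr)$ is nonnegative. Its row sums are the $\alpha_i$, its column sums are the $\beta_j$, and its total sum is $k$. Its entries vanish when $v_i\in\Gamma$ and $u_j\in\Gamma^*$. Hence
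$$\sum_{v_i\notin\Gamma}\alpha_i+\sum_{u_j\notin\Gamma^*}\beta_j\ge k.$$
On the cone over $\Gamma$ we have $\deg=\sum_{u_j\notin\Gamma^*}\beta_ju_j$, and these $u_j$ restrict to nonzero integral functions. By Lemma~\ref{l:charge}(i), $\hat c(\Gamma)\le D_\Gamma-2\sum_{u_j\notin\Gamma^*}\beta_j$. Add the corresponding inequality for $\Gamma^*$.
\end{proof}

\begin{thm}\label{t:string}
Let $C$ be a reflexive Gorenstein cone of Calabi-Yau dimension $\nu$, with $0\le\nu\le3$, and let $f$ and $g$ be nondegenerate. Then there are a smooth projective variety $Y$ of pure dimension $\nu$ and an embedding of graded Hodge structures
$$H^*_{\rm st}\hookrightarrow H^*(Y)$$
which is induced by an algebraic correspondence on each summand of {\rm(\ref{e:string})}. All Hodge classes in these summands are algebraic.
\end{thm}

\begin{proof}
Consider a nonzero summand, with indices $\Gamma$ and $j$. By Hodge symmetry, $R_1(g_{\Gamma^*})$ is nonzero in both degrees $j$ and $D_{\Gamma^*}-j$. So Lemma~\ref{l:charge}(ii) gives
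$$\hat c(\Gamma^*)\ge|D_{\Gamma^*}-2j|=|l-\nu|.$$
For the same reason $\hat c(\Gamma)\ge0$. By Lemma~\ref{l:dual},
$$0\le\hat c(\Gamma)\le\nu':=\min(l,\,2\nu-l)\le3,$$
and $\nu'$ has the parity of $D_\Gamma$.

We claim that a Tate twist of $H(f_\Gamma)$ embeds algebraically in $H^w(Y')$, where $Y'$ is smooth projective of pure dimension $w\le\nu'$ and $w\equiv\nu'$ modulo $2$. If $D_\Gamma-2>\nu'$, this is Theorem~\ref{t:hodge}(ii) for the polytope $\Gamma$. Otherwise take for $Y'$ the compactification of $Z_\Gamma$, or a point if $\Gamma$ is empty. The Hodge classes are algebraic by Theorem~\ref{t:hodge}(iii) in the first case, and because $w\le3$ in the second.

The integer $l-w$ is even and lies between $0$ and $2(\nu-w)$. Multiplying by a power of the hyperplane class, we embed $H(f_\Gamma)(k-1-j)$ in $H^l(Y'\times\PP^{\nu-w})$. Let $Y$ be the disjoint union of these varieties, one for each copy of each summand.
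\end{proof}

The hypothesis of the theorem is symmetric in $C$ and $C^\vee$. So both members of every mirror pair of Calabi-Yau dimension three have their Hodge structures realized on threefolds, whether or not either cone is split.

We expect that $\CH_i(Z)=0$ for $i\le k-2$ under the hypothesis (a) of Theorem~\ref{t:main} for every $\nu$. The proofs above would then give the embeddings of Theorems~\ref{t:hodge} and~\ref{t:string} in every Calabi-Yau dimension. For multiples of the standard simplex, this expectation is a consequence of the conjecture on the Chow groups of hypersurfaces of small degree discussed in \cite{p,elv}.

\end{document}
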